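\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\partial}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title{Quantum Lifting of BPS Operators at Every Loop Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

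\begin{document}

\begin{abstract}
We study the spectral sequence that passes from the classical to the perturbative $\frac1{16}$-BPS cohomology of 4-dimensional $\mc N=4$ super Yang--Mills theory.
Our main result is that, for the gauge group $\SU(N)$ with $N\geq 6$, the differential at $N-3$ loops has infinite rank.
Together with the known examples at one and two loops, this shows that classical BPS classes are lifted at every loop order, as conjectured by Li, Liu and Chang.
The lifted classes are built from the fermionic zero modes of $N$ planes in $\CC^5$ meeting at a point, and the loop order is determined by a rigidity property of this configuration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{GGKM} Grant, Grassi, Kim and Minwalla proposed that the $\frac1{16}$-BPS local operators of $\mc N=4$ super Yang--Mills theory are counted, at any nonzero coupling, by the cohomology of a classical supercharge $Q_0$. Chang and Yin \cite{CY} identified this with the relative cohomology of a current Lie superalgebra on $\CC^{2|3}$, and since the work of Chang and Lin \cite{CLwords} it has been a principal tool in the search for black hole microstates.

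The proposal is now known to need correction. In the holomorphic twist the supercharge has a loop expansion
\[Q=Q_0+\hbar Q_1+\hbar^2Q_2+\cdots,\]
and there is a spectral sequence starting from the cohomology of $Q_0$, whose differential $d_n$ removes, or \emph{lifts}, pairs of classes at $n$ loops \cite{BGKWWY}. Choi and Lee \cite{ChoiLee} showed that $d_1\neq0$ for $\mathrm{SO}(7)$, explaining a failure of S-duality found in \cite{CLdual}. Budzik and Kulp \cite{BK} computed $Q_1$ in general, and one-loop lifts for $\SU(2)$ were found in \cite{KKLP}. The strongest results to date are due to Li, Liu and Chang \cite{LLC}. They determined every $Q_n$, and found nonzero differentials at each order from one to eleven, at order thirteen, and at arbitrarily high orders. They went on to predict that no order is skipped.

\begin{conjecture}[{First assertion of \cite[Conjecture 14.1]{LLC}}]\label{conj}
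For every $n\geq1$ there is a compact gauge group for which $d_n\neq 0$ in $\mc N=4$ super Yang--Mills theory.
\end{conjecture}

The aim of this paper is to prove this conjecture. Our main result is the following.

\begin{theorem}[See Section \ref{final_section}]\label{main}
Let $N\geq6$. For the gauge group $\SU(N)$, the differential $d_{N-3}$ has infinite rank.
\end{theorem}

This treats every $n\geq3$ uniformly and without computer calculation. Since $d_1\neq0$ by \cite{ChoiLee} and $d_2\neq0$ by \cite{LLC}, we obtain the following.

\begin{corollary}
Conjecture \ref{conj} is true.
\end{corollary}

\begin{remark}
Our theorem concerns the complex of local operators of the twisted theory, and we take the properties of its differential from the literature (see Section \ref{loop_section}). As in \cite{LLC}, reading it as a statement about the untwisted theory presupposes that twisting commutes with quantization. Conjecture 14.1 of \cite{LLC} also has a second, stronger assertion, that each operator $Q_n$ individually contributes to some lift. We do not address that assertion, and we do not determine the smallest charges at which $d_{N-3}$ is nonzero.~\hfill$\Diamond$
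\end{remark}

Let us explain where the number $N-3$ comes from. A diagonal Higgs field that depends linearly on $z\in\CC^2$ describes $N$ planes in $\CC^5$. Each pair of planes carries a pair of fermionic zero modes, whose mass vanishes when the two planes meet. Near such a background the product of all the zero modes is a cocycle, and integrating out a massive pair costs a factor of $\hbar$. Modulo $\hbar^s$, this cocycle is therefore supported where fewer than $s$ masses are nonzero. For $s=N-3$ this forces all the planes to pass through one point, and the cocycle defines a local operator. At the next order one plane can slide away while it still meets two of the others, and this motion obstructs the cocycle.

Accordingly, the proof has two halves.
\begin{enumerate}
\item In Section \ref{source_section} we construct an operator $X$ that is closed modulo $\hbar^{N-3}$.
\item In Section \ref{obstruction_section} we construct a linear functional that is nonzero on the classical limit of $X$, but vanishes on the classical limit of every operator that is closed modulo $\hbar^{N-2}$.
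\end{enumerate}
The geometric input for both halves is collected in Section \ref{planes_section}.

\begin{remark}
Several of our tools have precedents. Localizing the BPS complex at a scalar discriminant, in order to reduce to the Cartan subalgebra, is a method of Kibe, van Leuven and Mathieson \cite{KLM1,KLM2}. Our classes vanish in that localization, since they live where the eigenvalues collide. From Elliott, Gwilliam and Williams \cite{EGW} we use the description of the twisted theory as a cotangent theory, together with a variant of their free-to-interacting filtration. Our reduction to zero modes is a position-dependent version of their symmetry breaking lemma. We model the punctured plane by Jouanolou's construction, as in \cite{FHK}, and the induction in Lemma \ref{rigid} is the usual vertex addition argument of rigidity theory \cite{Whiteley}.~\hfill$\Diamond$
\end{remark}

\section{Review of the Quantum Supercharge}

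Throughout the paper $N\geq6$, and we write
\[s=N-3,\qquad M=N(N-1)/2.\]
Let $G=\mathrm{SL}_N(\CC)$, with Lie algebra $\g$, diagonal torus $T$, Cartan subalgebra $\h$ and Weyl group $W$. We normalize the root vectors by $\tr(e_\alpha e_{-\alpha})=1$. There are $M$ positive roots.

\subsection{Letters and Loop Corrections}\label{loop_section}

The fields assemble into a $\g$-valued superfield on $\CC^{2|3}$,
\[C(z,\theta)=c(z)+\theta_m\phi^m(z)+\psi(z,\theta)+\theta_1\theta_2\theta_3\,b(z),\]
where $\psi$ is quadratic in $\theta$. The Taylor coefficients of its components are called \emph{letters}. A letter of $\theta$-degree $i$ with $l$ derivatives has \emph{ghost number} $1-i$, which determines its parity, and \emph{weight} $l-i$. We refer to these two numbers as its bidegree.

Let $\mc P$ be the free graded-commutative algebra on the letters, and let $\mc A\subset\mc P$ consist of the $G$-invariant elements that do not involve $c(0)$. The classical supercharge is the derivation $Q_0C=\frac12[C,C]$.

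We will use the following properties of $Q=\sum\hbar^nQ_n$.
\begin{enumerate}
\item[(Q1)] For $n\geq1$, the operator $Q_n$ is a sum of terms that remove $n+1$ letters and create two. Each created letter carries at least $n$ derivatives. The operator raises the total number of derivatives by $2n$, and lowers the degree in each $\theta_m$ by $n$. It commutes with $G$ and with translations in $z$. A term has coefficient zero if all of its $n+3$ letters lie in $\h$.
\item[(Q2)] On undifferentiated letters, $Q_1\big(C^A(\theta)C^B(\theta')\big)$ is a fixed nonzero multiple of
\[f_{ACD}f_{BCE}\prod_m(\theta_m-\theta'_m)\;\epsilon^{ab}\,\dd_aC^D(\theta)\,\dd_bC^E(\theta'),\]
where $f_{ABC}$ denotes the structure constants.
\item[(Q3)] We have $Q^2=0$ on $\mc P[[\hbar]]$.
\item[(Q4)] If $f\in\mc A$ is even and $Qf=0$, there is an operator $\widehat f=f+\sum_{k\geq1}\hbar^kf_k$ on $\mc A[[\hbar]]$ that commutes with $Q$. Each $f_k$ is a differential operator of finite order in the letters.
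\end{enumerate}
Property (Q1) is read off from the closed formula of \cite[Theorem 2.1]{LLC}, and (Q2) is due to \cite{BK}. Property (Q3) follows from the quadratic identities of \cite{GKW,Wang} and the vanishing of the anomaly; see \cite{EGW} and \cite[Section 2.2]{LLC}. In (Q4), $\widehat f$ is quantum multiplication by $f$. It is a finite sum over graphs at each order, and it satisfies the Leibniz rule by \cite[Theorem 2.4]{LLC}.

By (Q1), $Q$ preserves $\mc A[[\hbar]]$. It has bidegree $(1,0)$ if we give $\hbar$ the bidegree $(-2,-5)$.

\begin{definition}
A $Q_0$-cocycle $X_0\in\mc A$ \emph{extends modulo $\hbar^n$} if there is an $X\equiv X_0$ modulo $\hbar$ with $QX\equiv0$ modulo $\hbar^n$.
\end{definition}

The differential $d_n$ is defined on the class of such a cocycle, and it vanishes there precisely when $X_0$ extends modulo $\hbar^{n+1}$.

Call a letter a \emph{base} letter if it has $\theta_3$-degree zero, and a \emph{fiber} letter otherwise. This is the splitting that presents the theory as a cotangent theory. Counting $\theta$-degrees in (Q1) gives the following: for $n\geq1$, each term of $Q_n$ removes at most one base letter, at least one fiber letter, and at most one letter $\phi$. Also, $Q_n$ annihilates polynomials in the letters $\phi$.

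\subsection{Chains}

We will construct functionals on $\mc P$ from \emph{modes}, by which we mean elements of $\g[[z]]\otimes\wedge^{>0}(\theta)$. A mode of $\theta$-degree $1$, $2$ or $3$ is said to have type $F$, $H$ or $Y$ respectively. Modes of type $H$ are odd and the others are even. A product of modes acts on $\mc P$ by differentiating and evaluating at zero, so that $e^C$ is evaluation at $C$. We call such functionals \emph{chains}, and we complete symmetric powers of modes $z$-adically.

The transpose $\dd=\sum\hbar^n\dd_n$ of $Q$ is a second order operator on chains. It replaces two modes by $n+1$ modes, and raises the total $\theta$-degree by $3n$. The only possibilities are therefore
\begin{equation}\label{vertices}
\dd_n\colon\quad (F,F)\longmapsto HY^n,\qquad (F,H)\longmapsto Y^{n+1}.
\end{equation}
Here $\dd_0$ is the Lie bracket. In particular, $\dd$ never creates a mode of type $F$, and it commutes with multiplication by modes of type $Y$.

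\subsection{Supports and Perturbations}

Let $E$ be a complex of modules over a supercommutative ring, whose differential is a differential operator. For a finite list $\mathbf u$ of even elements we write
\[\Gamma_{\mathbf u}E=\mathrm{Tot}\Big(E\to\bigoplus_iE[u_i^{-1}]\to\bigoplus_{i<j}E[(u_iu_j)^{-1}]\to\cdots\Big).\]
Differential operators extend uniquely to localizations, so this is a complex, and it is functorial for chain maps that are differential operators. Up to quasi-isomorphism it depends only on the radical of $(\mathbf u)$. Inverting two elements that are congruent modulo $(\mathbf u)$ has the same effect on it. If the $u_i$ are polynomial variables, $\Gamma_{\mathbf u}E$ is equivalent to a shift of the complex obtained by replacing polynomials in the $u_i$ with strictly negative Laurent polynomials. We count \v Cech degree as ghost number.

We will also use the homological perturbation lemma \cite{Crainic}. Let $(i,\pi,h)$ be a contraction of a complex onto a smaller one, and perturb the differential by $\delta$. If the series converge, then, with a suitable sign convention for $h$, there is a perturbed contraction with inclusion $\sum(h\delta)^ji$ and projection $\sum\pi(\delta h)^j$. The small differential is perturbed by $\sum\pi(\delta h)^j\delta i$.

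\section{Configurations of Planes}\label{planes_section}

\subsection{Zero Modes}

Identify $\CC^3$ with the span of the $\theta_m$, and consider a background
\[\phi=x+z^1v_1+z^2v_2,\qquad x,v_1,v_2\in\h\otimes\CC^3.\]
For each root $\alpha$ define the constant modes
\[H^\alpha=\alpha(v_1)\alpha(v_2)\,e_\alpha,\qquad Y^\alpha=\theta_1\theta_2\theta_3\,e_\alpha,\]
and the \emph{mass} $m_\alpha=\det\big(\alpha(x),\alpha(v_1),\alpha(v_2)\big)$. Then $[\phi,H^\alpha]=m_\alpha Y^\alpha$ and $m_{-\alpha}=-m_\alpha$.

\begin{lemma}\label{toy}
The chains $e^\phi\,\CC[H^\alpha,Y^\alpha][\hbar]$ form a subcomplex. After rescaling $\hbar$ by a nonzero constant, and fixing the overall sign of the masses, its differential is
\[\dd=\sum_\alpha\Big(\hbar H^\alpha Y^{-\alpha}+m_\alpha Y^\alpha\frac{\dd}{\dd H^\alpha}\Big).\]
\end{lemma}

\begin{proof}
By (Q1), $\dd_n$ vanishes unless both of its inputs have terms of degree at least $n$ in $z$. Since $[\phi,\phi]=0$, only $\dd_0(\phi,H^\alpha)$ and $\dd_1(\phi,\phi)$ contribute. The first is the Lie bracket. By (Q2), the second is a nonzero multiple of
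\[\sum_\alpha e_\alpha\otimes e_{-\alpha}\cdot\alpha(v_1)\alpha(v_2)\prod_m(\theta_m-\theta'_m).\]
Expanding in $\theta$ and $\theta'$ gives the symmetrization of $\sum_\alpha H^\alpha\otimes Y^{-\alpha}$.
\end{proof}

\subsection{Rigidity}

All the masses vanish when $x$ is in the span of $v_1$ and $v_2$, that is, when the planes have a common point. We need to know how many of these equations are redundant.

\begin{lemma}\label{rigid}
Let $v=(v_1,v_2)$ be generic. After discarding any $N-4$ positive roots, the common kernel of the remaining forms $m_\alpha$ on $\h\otimes\CC^3$ is the span of $v_1$ and $v_2$.
\end{lemma}

\begin{proof}
Write $x_i,a_i,b_i\in\CC^3$ for the diagonal entries of $x,v_1,v_2$, and write $x_{ij}=x_i-x_j$, and so on. Call a graph \emph{rigid} if, for generic $a$ and $b$, the equations $\det(x_{ij},a_{ij},b_{ij})=0$ along its edges have only the five-dimensional space of solutions spanned by the constants, $a$ and $b$. By semicontinuity it is enough to check this for one choice of $a$ and $b$.

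Adding a vertex of degree at least three preserves rigidity, because three of the normals $a_{ij}\times b_{ij}$ at that vertex are generically independent. If $K_N$ has lost at most $N-4$ edges, a vertex on a lost edge still has degree at least three, and deleting it leaves $K_{N-1}$ with at most $N-5$ edges lost. By induction we are reduced to two graphs: $K_5$, and $K_6$ without the edges $12$ and $34$.

Take $a_i\in\CC^2\times0$, and $b_i=(b'_i,\beta_i)$ with $b'_i=0$ for $i\geq3$. Write $x_i=(x_i',y_i)$, and let $[-,-]$ be the area form on $\CC^2$. The equations become
\[\beta_{ij}[x'_{ij},a_{ij}]=y_{ij}[b'_{ij},a_{ij}].\]
For $i,j\geq3$ they say that $x'_{ij}$ is parallel to $a_{ij}$. These vertices span a triangle, or two triangles with a common edge, so after subtracting a trivial solution we have $x'_j=0$ for $j\geq3$.

For $i=1,2$ choose $e_i$ independent of $b'_i$, and write $x'_i=A_ib_i'+B_ie_i$. Using the two remaining trivial solutions, arrange that $A_2=y_2=0$. Put $\sigma_{ij}=[e_i,a_{ij}]/[b'_i,a_{ij}]$. For $j\geq3$, the edges $1j$ and $2j$ determine $y_j$ and impose
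\[y_1=(\beta_1-\beta_j)(A_1+B_1\sigma_{1j})-(\beta_2-\beta_j)B_2\sigma_{2j}.\]
As $(a_j,\beta_j)$ varies, $\beta_j,\sigma_{1j},\sigma_{2j}$ are independent variables. The coefficients of the four unknowns $y_1,A_1,B_1,B_2$ are thus linearly independent functions, and four generic vertices $j$ force all four unknowns to vanish. For $K_5$, the edge $12$ imposes a nonzero condition that does not depend on the other vertices, and then three generic vertices suffice.
\end{proof}

Let $a=\dd_1\phi^1(0)$ from now on. We call $v$ \emph{admissible} if it satisfies the conclusion of Lemma \ref{rigid}, the $\theta_1$-component $a$ of $v_1$ is regular, and the $\theta_1\theta_2$-component of each $H^\alpha$ is nonzero.

\begin{lemma}\label{f_lemma}
There is a homogeneous polynomial $f\in\mc A$ in the letters $\phi$, of positive degree and weight zero, with the following properties.
\begin{enumerate}
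\item We have $Qf=0$, and modulo the letters $\phi(0)$ the element $f$ depends only on $\dd\phi(0)$.
\item Its value $f_\h(v)$ on the background $\phi$ does not depend on $x$. The polynomial $f_\h$ is nonzero, is divisible by $\disc(a)$, and vanishes at every inadmissible $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the coefficients of the terms of degree $k$ in $z$ in $\tr(y_m\phi^m(z))^k$, for $y\in\CC^3$ and $2\leq k\leq N$. They satisfy (1), and their values do not depend on $x$. Their only common zero is $v=0$, so the ring of polynomials in $v$ is finite over the subring they generate. Hence every nonzero homogeneous polynomial in $v$ divides a nonzero homogeneous element of this subring.
\end{proof}

Fix such an $f$, and fix a point $v$ with $f_\h(v)\neq0$. For $p\in\CC^2$ put $\phi_p=(z^1+p^1)v_1+(z^2+p^2)v_2$. All the masses vanish on this background, so by Lemma \ref{toy} the chain
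\begin{equation}\label{Psi}
\Psi=e^{\phi_p}\prod_{\alpha}H^\alpha\colon\ \mc A[f^{-1}]\longrightarrow\CC[[p]]
\end{equation}
annihilates the image of $Q_0$. The product runs over all roots.

Every symmetric polynomial in the diagonal entries of $v$ is the restriction of a polynomial in traces. So we may choose a $G$-invariant polynomial $f'$ in $\dd\phi(0)$ that is divisible by $\disc(a)$ and restricts to $f_\h$. Let $\mathbf u$ be the list
\[f-f',\qquad \tr\phi^m(0)^k\quad(m=1,2,\ \ 2\leq k\leq N).\]
Evaluated on $\phi_p$, these functions have the origin as their only common zero. Thus $\Psi$ induces a map
\[\Res\Psi\colon \mathrm H\big(\Gamma_{\mathbf u}\mc A[f^{-1}],Q_0\big)\longrightarrow\mathrm H^2\big(\Gamma_p\CC[[p]]\big)\longrightarrow\CC,\]
where the second arrow takes the coefficient of $1/(p^1p^2)$.

\section{Construction of the Operator}\label{source_section}

In this section we will prove the following.

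\begin{theorem}\label{source}
There is a class in $\mathrm H\big(\Gamma_{\mathbf u}\mc A[f^{-1}][\hbar]/\hbar^s,Q\big)$ whose classical limit is not annihilated by $\Res\Psi$.
\end{theorem}

We first reduce the complex, near the backgrounds with $x=0$, to a complex of zero modes. We then show that the product of all the zero modes has the required support.

\subsection{Passing to the Cartan Subalgebra}

Restrict to the slice where $a$ is diagonal and regular. Let $\mc B^\circ$ be the $T$-invariant part of the algebra generated by the functions of $a\in\h^{\mathrm{reg}}$ and the letters other than $a$ and $c(0)$. Restriction identifies $\mc A[\disc(a)^{-1}]$ with $(\mc B^\circ)^W$.

The map $G\times^T\h^{\mathrm{reg}}\to\g$ is \'etale, so $Q$ extends to $\mc B^\circ$. Each term of $Q$ removes at most one letter $\phi$, so the extension has a simple description. Set the off-diagonal entries $a^\alpha$ equal to zero, and replace $\dd/\dd a^\alpha$ by $\pm\alpha(a)^{-1}E_\alpha$, where $E_\alpha$ is the action of $e_\alpha$ on the other letters. We put $\mc B=\mc B^\circ[f_\h^{-1}]$, viewing $f_\h$ as a polynomial in the diagonal entries of $\dd\phi(0)$. Localizations at off-diagonal letters are always formed before taking $T$-invariants.

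Each letter is now either a \emph{Cartan} letter or a \emph{root} letter. For a monomial containing $\hbar^k$ define
\[\lambda=\#\{\text{root letters}\}+3k,\qquad \nu=\#\{\text{base root letters}\}+2k.\]
The operator $Q$ decreases neither of these. Indeed, a term of order $\hbar^n$, with $n\geq1$, removes at most $n+1$ root letters and at most one base letter, so it raises both. A classical term involving $E_\alpha$ removes at most one root letter, and its coefficient $Q_0a^\alpha$ contains a base root letter. For the other classical terms the claim is immediate.

The part of $Q$ that preserves $\lambda$ is a derivation $L$, which is linear over the Cartan letters and acts linearly on the root letters. On the letters of a root $\alpha$, it is dual to multiplication by $\alpha$ applied to the Cartan part of $C$, with the acyclic pair $c(0)^\alpha,a^\alpha$ eliminated. In particular, replacing $\alpha$ by $-\alpha$ changes the sign of $L$. The part of $Q$ that preserves $\nu$ is the summand $L_0$ of $L$ in which only base Cartan letters occur. The difference $L-L_0$ sends fiber root letters to base root letters.

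\begin{lemma}\label{finite}
Only finitely many monomials in the letters other than $c(0)$, $\phi(0)$ and $\dd\phi(0)$ have a given ghost number and weight below a given bound.
\end{lemma}

\begin{proof}
Suppose the monomial contains $j$ letters $c$. The ghost number bounds the number of letters $\psi$ and $b$ by $j$ plus a constant, and each of these has weight at least $-3$. The letters $\phi$ that occur have positive weight. The letters $c$ are odd, hence distinct, so their total weight grows faster than linearly in $j$. This bounds $j$, and then everything else.
\end{proof}

\subsection{Reduction to Zero Modes}

Let $I$ be the ideal generated by the Cartan components of $\phi(0)$. Let $\mc O$ be the algebra of Cartan letters, with $f_\h$ inverted, completed $I$-adically in each bidegree. Fix a large integer $P$. Let $\overline{\mc B}$ be the quotient of $\mc B[\hbar]/\hbar^s$ by the monomials with $\lambda>P$, completed in the same way.

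Let $D_0$ be the part of $L_0$ whose coefficients are the first derivatives of $\phi^1$ and $\phi^2$. For each root it is dual to the Koszul differential of two independent linear forms in $z$. Its cohomology is therefore free on two letters $\psi_\alpha$ and $b_\alpha$, dual to $\theta_1\theta_2e_\alpha$ and $\theta_1\theta_2\theta_3e_\alpha$. Choose a homogeneous contraction $(i,\pi,h)$ onto these letters, with coefficients involving only the first derivatives of $\phi^1$ and $\phi^2$. For $-\alpha$ use $(i,\pi,-h)$.

We perturb this contraction in two stages. First we perturb $D_0$ to $L_0$ on the linear complexes; the series converge by Lemma \ref{finite}. Then we take symmetric powers over $\mc O$, and perturb by $Q-L_0$. The new series are finite, since each term of $Q-L_0$ either raises $\lambda$, or preserves $\lambda$ and raises $\nu$. We obtain a contraction of $\overline{\mc B}$ onto
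\[K=\big(\mc O[\psi_\alpha,b_\alpha][\hbar]/(\hbar^s,\ \lambda>P)\big)^T.\]
All of its maps are differential operators over $\mc O$.

\begin{lemma}\label{QK}
The differential of $K$ is $Q_\lin+Q'$, where $Q'$ strictly raises both $\lambda$ and $\nu$, and
\[Q_\lin=\sum_\alpha\Big(A_\alpha\psi_\alpha\frac{\dd}{\dd\psi_\alpha}+A'_\alpha b_\alpha\frac{\dd}{\dd b_\alpha}+\widetilde m_\alpha\psi_\alpha\frac{\dd}{\dd b_\alpha}\Big).\]
The coefficients lie in $\mc O$, are odd under $\alpha\mapsto-\alpha$, and satisfy $\widetilde m_\alpha(A_\alpha-A'_\alpha)=0$. Modulo $I^2$ and finitely many odd letters, $\widetilde m_\alpha$ is a unit times $m_\alpha$.
\end{lemma}

\begin{proof}
The operator $Q_\lin$ is the transfer of $L$. This gives its shape and its behavior under $\alpha\mapsto-\alpha$, and the relation follows from $L^2=0$.

The coefficient $\widetilde m_\alpha$ has bidegree $(0,-1)$. By Lemma \ref{finite} it has finitely many terms modulo $I^2$. Each of them either contains a letter $c$, or is linear in $\phi(0)$ with a coefficient depending only on $\dd\phi(0)$. We can therefore compute the latter terms on a linear background. There $\widetilde m_\alpha$ is multiplication by $\alpha(\phi^3)$ on $\CC[z]/(\alpha(\phi^1),\alpha(\phi^2))$, which is a unit times $m_\alpha$.
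\end{proof}

Let $\xi$ be the list consisting of all the components of $\phi(0)$ and the off-diagonal components of $\dd\phi(0)$ other than those of $a$. Note that $\mathbf u\subset(\xi)$.

\begin{lemma}\label{compare}
In any given bidegree, the composite $\Gamma_\xi\mc B[\hbar]/\hbar^s\to\Gamma_I\overline{\mc B}\to\Gamma_IK$ is an isomorphism on cohomology once $P$ is large enough.
\end{lemma}

\begin{proof}
It is enough to work modulo $\hbar$, in finitely many bidegrees. Replace $\Gamma_I$ by negative Laurent polynomials. These have positive weight, so by Lemma \ref{finite} the completion and the truncation of $K$ have no effect in these bidegrees.

Now introduce an auxiliary grading. Give degree $0$ to the Cartan components of $\dd\phi(0)$, degree $1$ to the other Cartan letters and to the fiber root letters, and degree $2$ to the base root letters. Then $Q_0-D_0$ raises this degree, and our map is filtered, with leading term the projection for $D_0$. By Lemma \ref{finite}, after replacing $\Gamma_\xi$ by negative Laurent polynomials the auxiliary degree is bounded above on both sides. So we may pass to the associated graded.

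There the root letters split into the zero modes and an acyclic complex. The off-diagonal entries of $\xi$ are boundaries in that complex, since it contains no letters $c$ of weight $-1$ or $0$. Its symmetric algebra therefore has the Koszul complex of these entries as a tensor factor. Taking supports along those entries does not change the cohomology of a Koszul complex, and the result follows.
\end{proof}

\subsection{The Product of the Zero Modes}

Fix a root $\alpha_0$, and put $\mathbf q=(q_1,q_2)$ with $q_m=\alpha_0(\phi^m(0))$. Choose a polynomial $\varpi(a)$ that equals $1$ at our base point $v$ and vanishes at its other $W$-translates. Consider
\[\Theta=\frac{\varpi(a)}{q_1q_2}\prod_\alpha\psi_\alpha\ \in\ \Gamma_{\mathbf q}K.\]

This element is a cocycle. It involves only base letters, so no quantum correction acts on it. It has $\nu=2M$, which is the largest value possible at order $\hbar^0$, so $Q'$ annihilates it. Finally $Q_\lin\Theta=(\sum_\alpha A_\alpha)\Theta=0$.

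\begin{prop}\label{support}
The class of $\Theta$ lies in the image of $\mathrm H(\Gamma_IK)\to\mathrm H(\Gamma_{\mathbf q}K)$.
\end{prop}

\begin{proof}
For a set $B$ of positive roots put $\widetilde m_B=\prod_{\alpha\in B}\widetilde m_\alpha$. We claim that $\mathbf q$ and the $\widetilde m_B$ with $|B|=s$ generate an ideal with the same radical as $I$. A prime containing these elements contains all but at most $s-1=N-4$ of the $\widetilde m_\alpha$. By Lemma \ref{rigid}, the corresponding $m_\alpha$ and $\mathbf q$ generate $I$. Lemma \ref{QK} and the completeness of $\mc O$ then show that the prime contains $I$. The converse is clear from Lemma \ref{QK}.

It therefore suffices to show that $\Theta$ becomes exact on the union of the open sets $\{\widetilde m_B\neq0\}$ with $|B|\geq s$. The cohomology of this union is computed by the nerve complex
\[\bigoplus_{j\geq0}\ \bigoplus_{\substack{B_0\subsetneq\cdots\subsetneq B_j\\|B_0|\geq s}}(\Gamma_{\mathbf q}K)[\widetilde m_{B_j}^{-1}][-j].\]
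On a summand with largest set $B=B_j$ we have $A_\alpha=A'_\alpha$ for $\alpha\in\pm B$. Hence the odd operator
\[J_B=\sum_{\alpha\in\pm B}\widetilde m_\alpha^{-1}\,b_\alpha\frac{\dd}{\dd\psi_\alpha}\]
has the property that $[Q_\lin,J_B]$ counts the letters $\psi_\alpha$ and $b_\alpha$ with $\alpha\in\pm B$. This gives a contraction of the summand onto its part free of these letters. The homotopy preserves $\lambda$ and lowers $\nu$ by one.

Now perturb by $Q'$ and by the nerve differential. The series are finite, because the perturbation raises $\lambda+j$. The perturbation also raises $\nu+j$ by at least one. So every term in the image of $\Theta$ under the perturbed projection has $\nu+j\geq2M$.

On the other hand, such a term contains at most $2(M-|B_j|)\leq2(M-s-j)$ of the odd letters $\psi_\alpha$. If it has order $\hbar^k$, then $2k\geq2s+j$, and it vanishes modulo $\hbar^s$. The perturbed projection is a quasi-isomorphism, so $\Theta$ is exact in the nerve complex.
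\end{proof}

\begin{proof}[Proof of Theorem \ref{source}]
By Proposition \ref{support} and Lemma \ref{compare}, $\Theta$ comes from a class $X'$ in the cohomology of $\Gamma_\xi\mc B[\hbar]/\hbar^s$. The elements $f_\h$ and $f'$ are congruent modulo $(\xi)$, so $X'$ maps to a class in $\Gamma_{\mathbf u}\mc B^\circ[f'^{-1}]$. Summing over $W$ gives a class $X$ in
\[\Gamma_{\mathbf u}\mc A[f'^{-1}]\simeq\Gamma_{\mathbf u}\mc A[f^{-1}],\]
in each case with coefficients in $\CC[\hbar]/\hbar^s$.

It remains to evaluate $\Res\Psi$ on its classical limit. The background of $\Psi$ lies in the slice, and $\Psi$ factors through $\overline{\mc B}$. So its value on $X'$ is its value on the image of $\Theta$ under the inclusion $K\to\overline{\mc B}$. Terms with more than $2M$ root letters do not contribute, so only the first stage of the perturbation matters. That stage corrects $\psi_\alpha$ by terms containing higher derivatives or Cartan letters $c$ and $\psi$, and $\Psi$ annihilates these.

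The value is thus a nonzero multiple of $\varpi(a)\Res\big(1/(q_1q_2)\big)$. On $\phi_p$ the functions $q_1,q_2$ are linear coordinates in $p$, so the residue is nonzero. The same calculation at the other $W$-translates of $v$ gives zero, by the choice of $\varpi$.
\end{proof}

\section{The Obstruction}\label{obstruction_section}

We now turn to the functional that detects the failure of this class to extend.

\begin{theorem}\label{obstruction}
There is a linear functional $\ell\colon\mc A[f^{-1}]\to\CC$ with the following properties.
\begin{enumerate}
\item It annihilates the image of $Q_0$, and on classes coming from $\Gamma_{\mathbf u}\mc A[f^{-1}]$ it agrees with $\pm\Res\Psi$.
\item There is a $\CC[\hbar]$-linear map $\mu\colon\mc A[\hbar]\to\CC[\hbar]/\hbar^{s+1}$ such that $\hbar^s\ell=\mu\circ Q$ on $\mc A[\hbar]$.
\end{enumerate}
\end{theorem}

The proof has three steps. We write down a family of cycles in which the last plane slides away from the others. We then define a residue map that turns these cycles into functionals. Finally, we compute the homology class of the family once the plane has left.

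\subsection{Sliding a Plane}

Put $\beta_j=\varepsilon_j-\varepsilon_N$ for $1\leq j\leq N-1$. We call the roots $\pm\beta_j$ \emph{far}, and the other $(N-1)(N-2)$ roots \emph{near}. We identify $x\in\CC^3$ with the element of $\h\otimes\CC^3$ on which the near roots vanish and each $\beta_j$ takes the value $x$. The near masses then vanish.

By Lemma \ref{rigid}, any three of the forms $m_{\beta_j}$ on $\CC^3$ are independent. Let $x=tx_0$ parametrize the line $m_{\beta_1}=m_{\beta_2}=0$. On this line the other $s$ masses $m_{\beta_j}$ are nonzero multiples of $t$.

Introduce an odd parameter $\chi_\alpha$ for each near root, and put
\[C_0=\phi+\sum_{\alpha\text{ near}}\chi_\alpha H^\alpha,\qquad D=\dd-\hbar\sum_{\alpha\text{ near}}Y^{-\alpha}\frac{\dd}{\dd\chi_\alpha}.\]
Then $D^2=0$, and the Berezin integral over the $\chi_\alpha$ intertwines $D$ with $\dd$. By Lemma \ref{toy},
\begin{equation}\label{curv}
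De^{C_0}=\hbar\sum_{\beta\text{ far}}H^\beta Y^{-\beta}\,e^{C_0}.
\end{equation}
We give modes of type $F,H,Y$ the degrees $0,1,2$, and we give $\chi_\alpha$ and $\hbar$ the degrees $-1$ and $-2$. Then $D$ has degree one.

\begin{definition}
Let $R$ be $\CC$ (with $t=0$), $\CC[t]$ or $\CC[t^{\pm1}]$. Let $\mc D_R$ consist of the chains $e^{C_0}\sum_k\hbar^kP_k$ in which $P_k$ is a polynomial of degree at most $2k+4$ in the modes, with coefficients in $R[\chi]$.
\end{definition}

This is a complex, because a term of $e^{-C_0}De^{C_0}$ of order $\hbar^n$ adds at most $2n$ modes. By Lemma \ref{toy} it contains the cycle
\[\Phi=\hbar^{-2}\prod_{j=1}^{N-1}\big(m_{\beta_j}-\hbar H^{\beta_j}H^{-\beta_j}\big)\,e^{C_0}\in\mc D_{\CC[t]},\]
which has degree four. At $t=0$ it equals $\pm\hbar^s\prod_{\beta\text{ far}}H^\beta\,e^{C_0}$.

\subsection{The Residue Map}

\begin{prop}\label{residue}
There are $R$-linear maps
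\[\rho\colon\mathrm H^4(\mc D_R/\hbar^{s+1})\longrightarrow\mathrm H\big(\mathrm{Hom}(\mc A,R[\hbar]/\hbar^{s+1}),\dd\big),\]
compatible with setting $t=0$ and with inverting $t$. The class $\rho(\Phi|_{t=0})$ is represented by $\hbar^s\ell$, where $\ell$ satisfies part (1) of Theorem \ref{obstruction}.
\end{prop}

\begin{proof}
Translate all modes by $z\mapsto z+p$. This commutes with $D$ and gives chains with coefficients in $R[[p]]$. Let $\mathsf J$ be the relative de Rham algebra of $\{\eta_1p^1+\eta_2p^2=1\}$ over the $p$-plane, with coefficients extended to $R[[p]]$. It lives in form degrees $0$ and $1$, it computes the cohomology of the punctured formal plane, and it carries a residue $\Res\colon\mathsf J^1\to R$.

\emph{Step 1: removing the zero modes classically.}
The translate of $C_0$ satisfies the classical Maurer--Cartan equation. For a near root $\alpha$ put
\[F^\alpha=\frac{\eta_1\alpha(v_2)-\eta_2\alpha(v_1)}{1+\eta_1z^1+\eta_2z^2}\,e_\alpha,\]
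so that $[\phi,F^\alpha]=H^\alpha$. Apply the gauge transformation generated by $\pm\sum\chi_\alpha F^\alpha$. In form degree zero it replaces $\sum\chi_\alpha H^\alpha$ by a multiple of $\sum\chi_\alpha\chi_{\alpha'}[F^\alpha,H^{\alpha'}]$.

This expression has no Cartan component, because $F^\alpha$ is a combination of $\alpha(v_1)$ and $\alpha(v_2)$, while $H^{-\alpha}$ is proportional to their product. Its root components are near modes of type $Y$. Over $\mathsf J$ these lie in the image of $[\phi,-]$, so a second gauge transformation removes them.

Scaling both generators by $r\in[0,1]$, we obtain a Maurer--Cartan element $C(r)$ over $\mathsf J\otimes\Omega[0,1]$. It is congruent to $\phi$ modulo $\chi$, it starts at $C_0$, and it ends at $\phi+C'$, where $C'$ is a one-form in $\mathsf J$. Since $C'$ has total degree zero, it is at most cubic in $\chi$.

\emph{Step 2: extending cycles.}
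Define a complex $\widetilde{\mc D}$ in the same way as $\mc D_R/\hbar^{s+1}$, but with $C(r)$ in place of $C_0$, with coefficients in $\mathsf J\otimes\Omega[0,1]$, and with the de Rham differentials added to $D$. It has a finite filtration, first by the power of $\hbar$, then by the degree in $\chi$, and then by decreasing number of modes. On the associated graded, the differential is the de Rham differential plus $[\phi,-]$, which does not depend on $r$. So restriction to $r=0$ is surjective with acyclic kernel.

\emph{Step 3: vanishing at $r=1$.}
Consider a term $e^{C(1)}\hbar^kP_k$ of degree at least three, where $P_k$ has form degree $q\leq1$. It has at most $2k+4$ modes, so the degree of $P_k$ in $\chi$ is at most $2k+5+q$. Now $e^{C(1)}=e^\phi(1+C')$, and $C'$ contributes only when $q=0$. The total degree in $\chi$ is therefore at most
\[2k+8\leq2N+2<(N-1)(N-2),\]
where we use $k\leq N-3$ and $N\geq6$. So the Berezin integral of such a term vanishes.

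\emph{Step 4: the map.}
Given a cycle of degree four, extend its translate to a cycle $\widetilde\Phi\in\widetilde{\mc D}$ using Step 2, and form
\[\Res\int_0^1\!\!\int d\chi\ \widetilde\Phi.\]
We apply Stokes' theorem. The term at $r=1$ vanishes by Step 3. The term at $r=0$ has no one-form part, so it has no residue. Hence we have produced a cycle.

If the original cycle is the boundary of an element of $\mc D_R$, then by Step 2 any extension is the boundary of an extension of that element. The same two vanishing statements show that the result is a boundary. Thus $\rho$ is well defined, and it is natural in $R$.

For $\Phi|_{t=0}$ we can choose $\widetilde\Phi$ to be divisible by $\hbar^s$. Write $\int_0^1\int d\chi\,\widetilde\Phi=\hbar^s\Lambda$, and put $\ell=\Res\Lambda$. The Berezin integral of the translate of $\Phi|_{t=0}$ is $\pm\hbar^s\Psi$. So, up to signs, $(\Psi,\Lambda)$ is a chain map from $(\mc A,Q_0)$ to the homotopy fiber $E$ of $\CC[[p]]\to\mathsf J$.

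This map is a differential operator of finite order along evaluation at $\phi_p$. It therefore extends to $\mc A[f^{-1}]$, and induces a map on $\Gamma_{\mathbf u}$. Both arrows in
\[E\longleftarrow\Gamma_{\mathbf u}E\longrightarrow\Gamma_{\mathbf u}\CC[[p]]\]
are quasi-isomorphisms, since $\mathbf u$ cuts out the origin. This identifies $\ell$ with $\pm\Res\Psi$ on classes from $\Gamma_{\mathbf u}\mc A[f^{-1}]$.
\end{proof}

\subsection{Integrating Out the Far Roots}

Put $\gamma=\beta_1-\beta_2$, which is a near root. By \eqref{curv}, the element $D(\chi_{-\gamma}Y^{-\gamma}e^{C_0})$ is divisible by $\hbar$, and so we have a cycle
\[\Xi=-\hbar^{-1}D\big(\chi_{-\gamma}Y^{-\gamma}e^{C_0}\big)\in\mc D_{\CC[t]}.\]

\begin{prop}\label{far}
In $\mc D_{\CC[t^{\pm1}]}$, the cycle $\Phi$ is homologous to $\kappa\,t^{s-2}\,\Xi$ for some $\kappa\in\CC$.
\end{prop}

\begin{proof}
\emph{Step 1: writing $\Phi$ as an exponential.}
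For each far root $\beta$, adjoin parameters $\sigma_\beta$ and $\tau_\beta$ of degrees $-1$ and $-2$. Put
\[D^+=D+\sum_{\beta\text{ far}}\Big(m_\beta\sigma_\beta\frac{\dd}{\dd\tau_\beta}-\hbar\frac{\dd^2}{\dd\sigma_\beta\,\dd\tau_{-\beta}}\Big),\qquad S_0=\sum_{\beta\text{ far}}(\sigma_\beta H^\beta+\tau_\beta Y^\beta).\]
Then $(D^+)^2=0$, and $D^+e^{C_0+S_0}=0$ by Lemma \ref{toy}.

Let $\omega_j$ be the functional on the parameters for $\pm\beta_j$ that sends $1$ to $m_{\beta_j}$, sends $\sigma_{\beta_j}\sigma_{-\beta_j}$ to $\hbar$, and annihilates the other monomials. On our line, $\omega=\hbar^{-2}\bigotimes_j\omega_j$ is polynomial in $\hbar$. It satisfies $\omega D^+=D\omega$ and $\omega(e^{C_0+S_0})=\Phi$.

For the next three steps we let $x$ vary in the plane $\Pi=\{m_{\beta_1}=0\}$. We take coefficients in the relative de Rham algebra $\mathsf J'$ of $\{(x,\eta)\in\Pi\times(\CC^3)^*:\eta(x)=1\}$ over $\Pi$, and we add its differential $d$ to $D^+$. Note that $\mathrm H^0(\mathsf J')=\CC[\Pi]$.

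Everything below is $T$-invariant, where the parameters have the opposite $T$-weights to their modes. It is also homogeneous of weight zero, where a mode $z^l\theta^i$ has weight $l-i$, and $x,\chi,\sigma,\tau,\hbar$ have weights $1,2,2,3,5$.

\emph{Step 2: gauge fixing.}
Call a monomial with $j$ modes and order $\hbar^k$ \emph{connected} if $j\leq k+1$. The operator $D^+$ has second order, so it defines a bracket. By \eqref{vertices}, connected elements are preserved by this bracket and by the first and second order parts of $e^{-C_0}D^+e^{C_0}$.

Suppose that $S$ is connected of degree zero, that $e^{C_0+S}$ is a cycle, and that $g$ is connected of degree $-1$. The flow
\[\dot S=e^{-C_0-S}D^+\big(g\,e^{C_0+S}\big)\]
preserves these conditions, and changes $e^{C_0+S}$ by the boundary of $\int g\,e^{C_0+S}$. In our application every term of $S$ and $g$ contains $\hbar$ or a far parameter.

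Filter monomials by the quantity
\[10k+\#\chi+2\#\sigma+\#\tau+(\text{form degree})-j,\]
which is nonnegative on such terms. The right side of the flow is $\dd_\lin g$, where $\dd_\lin=[\phi,-]$, plus terms of strictly higher filtration.

On far modes of type $H$ or $Y$ and root $\beta$, let $h$ be contraction with $\eta$, divided by the invertible power series $\eta(\beta(\phi))$. Let $h$ vanish on the other modes, and extend it as a derivation. Then $h^2=0$. The derivation $\mathsf N=[\dd_\lin,h]$ is the identity on far modes of type $H$ and $Y$, a projection on far modes of type $F$, and zero on the remaining modes.

By induction on the filtration, we can therefore flow from $S_0$ to an element $S$ with $hS=0$. Neither $D^+$ nor $h$ creates a near or Cartan mode of type $F$, so no such mode occurs in $S$.

\emph{Step 3: the shape of $S$.}
Consider a connected monomial of degree zero and form degree $q$. Counting degrees gives
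\begin{equation}\label{count}
\#\chi+\#\sigma+2\#\tau=2+q-\#H-2\#F-2(k+1-j).
\end{equation}
Take $q=0$. If the left side equals two, then the coefficient of the parameters is a series in modes of type $Y$. It is annihilated by $h$ and by $\dd_\lin$, hence by $\mathsf N$, so it contains no far modes. By $T$-invariance, the only terms of this kind that involve a far parameter have the form $\sigma_{\beta_i}\sigma_{-\beta_j}U_{ij}$.

The other terms with a far parameter have a single $\sigma$, one mode of type $H$, and no mode of type $F$. We claim that there are none. Let $S'$ be their part of lowest filtration. There are no terms containing $\tau$ or $\sigma\chi$, so the equation $D^+e^{C_0+S}=0$ gives $\dd_\lin S'=0$. Hence $\mathsf NS'=0$. But by $T$-invariance each term of $S'$ contains a far mode, so $S'=0$.

Thus, in form degree zero,
\begin{equation}\label{shape}
S=S_\vac+\sum_{i,j}\sigma_{\beta_i}\sigma_{-\beta_j}U_{ij}.
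\end{equation}
Here $S_\vac$ is divisible by $\hbar$ and is free of far parameters. The $\hbar^k$ term of $U_{ij}$ is a polynomial of degree $k+1$ in near and Cartan modes of type $Y$.

\emph{Step 4: vanishing of a diagonal entry.}
In the ring of series in $\hbar$ and the modes of type $Y$, let $\mathfrak y$ be the closed ideal generated by the root modes. By $T$-invariance, $U_{ij}\in\mathfrak y$ for $i\neq j$. We claim that $U_{11}\in\mathfrak y$ as well.

Let $\overline U$ be its class modulo $\mathfrak y$. In the equation $e^{-C_0-S}D^+e^{C_0+S}=0$, consider the terms of form degree one whose parameters are $\sigma_{\beta_1}\sigma_{-\beta_1}$ and whose modes are all Cartan modes of type $Y$. One such term is $d\overline U$. Using \eqref{count} and \eqref{shape}, we can list the other candidates.
\begin{itemize}
\item The operator $\dd$ may act on a one-form term $\sigma\sigma HY^k$, pairing $H$ with $\phi$. The mode $H$ must then be Cartan, and the result vanishes by the last part of (Q1).
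\item The operator $\dd$ may pair two terms of $S$, one of which contains a mode of type $F$. If that term is a zero-form, it is $FY^k$ with $F$ far. It then contains a root mode of type $Y$, which survives. If it is a one-form, it contains at most one $\sigma$. The other term would then be a zero-form containing both a $\sigma$ and a mode of type $F$ or $H$, which \eqref{shape} excludes.
\item The operator $\hbar Y^{-\alpha}\dd/\dd\chi_\alpha$ creates a root mode.
\item The operator $m_\beta\sigma_\beta\,\dd/\dd\tau_\beta$ contributes a multiple of $m_{\beta_1}$, which vanishes on $\Pi$.
\item The operator $\hbar\,\dd^2/\dd\sigma\dd\tau$ can only pair $\sigma\sigma U_{ij}$ with a one-form term containing $\tau\sigma$. The result is in $\mathfrak y$ unless $i=j$, and the surviving $\sigma$ forces $i=1$.
\end{itemize}
We conclude that $d\overline U=\hbar\overline UV$ for some one-form $V$. So the lowest nonzero coefficient of $\overline U$ in $\hbar$ would be $d$-closed, and hence polynomial in $x$. But a term of order $\hbar^k$ whose modes have total degree $l$ in $z$ is homogeneous of degree $-1-2k-l<0$ in $x$. Therefore $\overline U=0$.

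\emph{Step 5: restricting to the line.}
Set $x=tx_0$ and $\eta=\eta_0/t$, where $\eta_0(x_0)=1$. This annihilates the forms of positive degree. By \eqref{shape}, $\Phi_\vac=e^{C_0+S_\vac}$ is a $D$-cycle. Applying $\omega$ to the homotopy of Step 2 shows that $\Phi$ is homologous to
\[\Delta\,\Phi_\vac,\qquad\Delta=\hbar^{-2}\det\big(m_{\beta_i}\delta_{ij}+\hbar U_{ij}\big).\]
The homotopy lies in $\mc D_{\CC[t^{\pm1}]}$. Indeed, a $\tau$-free term of $S$ or $g$ of order $\hbar^k$ has at most $2k+\#\sigma$ modes, and $\omega$ sends a product of $2k'+4$ parameters $\sigma$ to a multiple of $\hbar^{k'}$.

The $\hbar^k$ term of $\Delta$ has $k+2$ modes. By Step 4 the first row of the matrix lies in $\hbar\mathfrak y$, so $\Delta\in\mathfrak y$. At order $\hbar^0$ the entry $U_{11}$ is linear, $T$-invariant and in $\mathfrak y$, so it vanishes. Hence, modulo $\hbar\mathfrak y$, the series $\Delta$ is a constant times $t^sU_{12}U_{21}$.

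Now we use two kinds of boundary. For a near root $\alpha$ we have
\[D(\chi_{-\alpha}\Phi_\vac)=-\hbar Y^\alpha\Phi_\vac.\]
For a root mode $H$ of type $H$, equations \eqref{vertices} and \eqref{count} give
\[D(H\Phi_\vac)=\varrho(H)\,\Phi_\vac.\]
Here $\varrho(H)$ is a connected series in modes of type $Y$, and by $T$-invariance it is congruent to $[\phi,H]$ modulo $\hbar\mathfrak y$. Both identities may be multiplied by any series in modes of type $Y$.

Since $t$ is invertible, every root mode of type $Y$ is the sum of a mode $[\phi,H]$ and a combination of the constant near modes $Y^\alpha$. By induction on the order in $\hbar$, the ideal $\hbar\mathfrak y$ is contained in the closed ideal generated by the $\hbar Y^\alpha$ and the $\varrho(H)$. Each step of this induction preserves the bound of $k+2$ modes at order $\hbar^k$. So we may reduce $\Delta$ modulo that ideal without changing the class of $\Delta\Phi_\vac$ in $\mc D_{\CC[t^{\pm1}]}$.

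At order $\hbar^0$ the entries $U_{12}$ and $U_{21}$ are modes of roots $\gamma$ and $-\gamma$. Modulo the image of $[\phi,-]$, homogeneity makes them constant multiples of $t^{-1}Y^{\gamma}$ and $t^{-1}Y^{-\gamma}$. Thus $\Phi$ is homologous to $\kappa\,t^{s-2}Y^\gamma Y^{-\gamma}\Phi_\vac$ for a constant $\kappa$. Finally,
\[Y^\gamma Y^{-\gamma}\Phi_\vac-\Xi=-D\Big(\chi_{-\gamma}Y^{-\gamma}\,\frac{\Phi_\vac-e^{C_0}}{\hbar}\Big)\]
is a boundary in $\mc D_{\CC[t^{\pm1}]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Take $\ell$ as in Proposition \ref{residue}; only part (2) remains. Since $\Phi$ and $\Xi$ are defined over $\CC[t]$, we can represent $\rho(\Phi)$ and $\rho(\Xi)$ by functionals with values polynomial in $t$. By Proposition \ref{far} there is a functional $\mu(t)$, with values in $\CC[t^{\pm1}][\hbar]/\hbar^{s+1}$, such that
\[\rho(\Phi)-\kappa\,t^{s-2}\rho(\Xi)=\mu(t)\circ Q.\]
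Take the coefficient of $t^0$. The second term does not contribute, because $s\geq3$. So $\rho(\Phi)|_{t=0}$ is a boundary, and it is homologous to $\hbar^s\ell$.
\end{proof}

\section{Proof of the Main Theorem}\label{final_section}

Let $X\in\mc A[f^{-1}][\hbar]/\hbar^s$ represent the image of the class of Theorem \ref{source}, and let $X_0$ be its classical limit. We must first clear denominators.

The operator $\widehat f$ of (Q4) extends to $\mc A[f^{-1}]$. Modulo $\hbar^s$, each term of $\widehat f^{\,j}$ contains at most $s-1$ factors other than $f$, and these are differential operators of bounded order. So $\widehat f^{\,j}X$ lies in $\mc A[\hbar]/\hbar^s$ for all large $j$. It is a cocycle with classical limit $f^jX_0$. Thus $f^jX_0\in\mc A$ extends modulo $\hbar^s$, and $d_s$ is defined on its class.

By Lemma \ref{f_lemma} and \eqref{Psi}, multiplication by $f$ scales $\Psi$ by $f_\h(v)\neq0$. Theorems \ref{source} and \ref{obstruction} therefore give
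\[\ell(f^jX_0)=f_\h(v)^j\,\ell(X_0)\neq0.\]
Suppose that $f^jX_0$ extended modulo $\hbar^{s+1}$, say to $X''$. Then in $\CC[\hbar]/\hbar^{s+1}$ we would have
\[\hbar^s\ell(f^jX_0)=\hbar^s\ell(X'')=\mu(QX'')=0,\]
which is a contradiction. Hence $d_s[f^jX_0]\neq0$ for all large $j$.

Finally, $d_s$ changes the number of letters by the fixed amount $1-s$, while $f$ is homogeneous of positive degree. For a sufficiently sparse sequence of values of $j$, the classes $d_s[f^jX_0]$ therefore lie in disjoint sets of degrees, and so they are linearly independent. Since $s=N-3$, this proves Theorem \ref{main}.\qed

\begin{remark}
The only loop correction whose value entered the argument was $Q_1$ on undifferentiated letters. The higher corrections entered only through (Q1), (Q3) and (Q4). The theorem therefore holds in any renormalization scheme with these properties. It would be interesting to know whether planes meeting with higher tangency give lifts of unbounded order for a single gauge group.~\hfill$\Diamond$
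\end{remark}

\end{document}
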